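\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\nH}{\nabla\!_{\mathbb{H}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A Euclidean proof of a Hardy inequality in $\bH^n$]{A Euclidean proof of the sharp non-radial Hardy inequality in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Franceschi and Prandi proved a sharp weighted Hardy inequality on homogeneous cones of the Heisenberg group $\bH^n$, involving only the horizontal derivatives tangent to the Carnot-Carath\'eodory spheres. We give a short proof of this theorem. Once the vertical coordinate is replaced by the distance from the origin, the weights cancel against the Jacobian, and both the inequality and its sharpness reduce to the elementary estimate $\|\langle\xi,\nabla v\rangle\|_2\ge n\|v\|_2$ in $\R^{2n}$, up to a harmless rotation term. We also give short proofs of their results that the radial Hardy constant of $\bH^n$ is zero and that the full one is less than $n^2$.
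\end{abstract}

\maketitle

\section{Introduction}

For $d\ge3$, Hardy's inequality in $\R^d$ reads
\begin{equation*}
  \int_{\R^d}|\nabla u|^2\,dp\ge\frac{(d-2)^2}{4}\int_{\R^d}\frac{|u|^2}{|p|^2}\,dp,
  \qquad \forall u\in C_c^\infty(\R^d\setminus\{0\}).
\end{equation*}
Its constant is optimal, and does not change if only the radial derivative is kept on the left. This note concerns the rather different picture found by Franceschi and Prandi \cite{FP} in the Heisenberg group.

We write points of $\bH^n=\R^{2n}\times\R$, $n\ge1$, as $p=(\xi,z)$ with $\xi=(x,y)$. The horizontal gradient $\nH$ and the Carnot-Carath\'eodory distance $\delta$ from the origin are those determined by the orthonormal frame
\begin{equation*}
  X_j=\partial_{x_j}-\frac{y_j}{2}\partial_z,\qquad Y_j=\partial_{y_j}+\frac{x_j}{2}\partial_z,\qquad j=1,\dots,n.
\end{equation*}
Homogeneity refers to the dilations $(\xi,z)\mapsto(\lambda\xi,\lambda^2z)$, and $\cZ=\{\xi=0\}$ is the center. The full and the radial Hardy constants are
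\begin{equation*}
  c_n=\inf_u\frac{\int_{\bH^n}|\nH u|^2\,dp}{\int_{\bH^n}|u|^2\delta^{-2}\,dp},
  \qquad
  c_n^{\mathrm{rad}}=\inf_u\frac{\int_{\bH^n}|\langle\nH u,\nH\delta\rangle|^2\,dp}{\int_{\bH^n}|u|^2\delta^{-2}\,dp},
\end{equation*}
where $u$ ranges over the non-zero elements of $C_c^\infty(\bH^n\setminus\{0\})$.

Garofalo and Lanconelli \cite{GL} obtained the sharp constant $n^2$ when $\delta^{-2}$ is replaced by $|\nH N|^2N^{-2}$, where $N=(|\xi|^4+16z^2)^{1/4}$ is the Kor\'anyi gauge. For the positivity of $c_n$ see, e.g., \cite{Lehrback,Vigneron}; explicit lower bounds were recently given by D'Arca, Fanelli, Franceschi and Prandi \cite{DFFP}. In the opposite direction, the following theorem disproved a claim made in \cite{Yang}.

\begin{thm}[\cite{FP}]\label{thm:whole}
  In every $\bH^n$ it holds that $c_n^{\mathrm{rad}}=0$ and $c_n<n^2$.
\end{thm}

\subsection{Non-radial inequalities on cones}

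Theorem~\ref{thm:whole} draws attention to $\nH^\perp u$, the part of $\nH u$ orthogonal to $\nH\delta$, which is defined outside $\cZ$. A cap $\Sigma$ of the upper hemisphere of $\bS^{2n}$, centered at the north pole, generates by dilations the cone
\begin{equation*}
  C_\Sigma=\{(\xi,z)\mid z>0,\ |\xi|^2<\alpha_\Sigma z\},\qquad \alpha_\Sigma\in(0,+\infty].
\end{equation*}
The value $\alpha_\Sigma=+\infty$ gives the half-space. Using the decreasing bijection $\phi:[0,2\pi]\to[0,+\infty]$ given by $\phi(r)=4(1-\cos r)/(r-\sin r)$, set
\begin{equation*}
  \psi(\xi,z)=\phi^{-1}(|\xi|^2/z)\quad\text{for }z>0,\qquad \rho_\Sigma=\phi^{-1}(\alpha_\Sigma).
\end{equation*}
Thus $C_\Sigma=\{\rho_\Sigma<\psi\le2\pi\}$. Unlike its Euclidean analogue, the non-radial Hardy constant stays bounded when the cone shrinks to a half-line.

\begin{thm}[\cite{FP}]\label{thm:bounds}
  For every cap $\Sigma$ as above,
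  \begin{equation*}
    \frac{n^2\rho_\Sigma^2}{4}\le c_n^\perp(\Sigma):=\inf_{0\ne u\in C_c^\infty(C_\Sigma)}
    \frac{\int_{C_\Sigma}|\nH^\perp u|^2\,dp}{\int_{C_\Sigma}|u|^2\delta^{-2}\,dp}\le\pi^2n^2.
  \end{equation*}
\end{thm}

This is a corollary of the main theorem of \cite{FP}, whose proof is our principal concern.

\begin{thm}[\cite{FP}]\label{thm:main}
  For every cap $\Sigma$ as above,
  \begin{equation}\label{eq:main}
    \int_{C_\Sigma}\frac{|\nH^\perp u|^2}{\psi}\,dp\ge\frac{n^2}{4}\int_{C_\Sigma}\frac{|u|^2}{\delta^2}\,\psi\,dp,
    \qquad\forall u\in C_c^\infty(C_\Sigma),
  \end{equation}
  and $n^2/4$ cannot be replaced by any larger constant.
\end{thm}

The argument of \cite{FP} is carried out in geodesic polar coordinates. It computes their Jacobian and a full orthonormal horizontal frame, and then integrates by parts along the field $\Xi$ obtained by rotating $\nH\delta$ through a right angle. Sharpness is a separate matter, handled with test functions that are singular on $\cZ$ and an approximation result in the horizontal Sobolev space. A related integration by parts, based on the fact that the divergence of a rotated horizontal gradient is a multiple of the vertical derivative, is used in \cite{DFFP} for unweighted inequalities. That identity gives another way to compute $\dive\Xi$, but does not by itself address the sharpness of \eqref{eq:main}.

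We keep from \cite{FP} the choice of the direction $\Xi$. Our contribution is to use $(\xi,\delta)$ as coordinates. The Jacobian is then the single derivative $\partial_z\delta=\psi/\delta$, and it removes $\psi$ from both sides of \eqref{eq:main}. Each Carnot-Carath\'eodory sphere meets the cone in a flat ball, on which $\Xi$ is a multiple of the Euler field plus a rotation. The inequality and its sharpness are then read off together from a Euclidean estimate in $\R^{2n}$. No frame has to be built, and the test functions are smooth and supported away from $\cZ$, so that no approximation is needed. The only result we quote is the classical formula for $\delta$.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} contains the formula for $\delta$, the change of variables and a family of test functions. Theorem~\ref{thm:whole} is proved in Section~\ref{sec:whole}. Theorems~\ref{thm:main} and \ref{thm:bounds} are proved in Section~\ref{sec:cones}, which does not depend on Section~\ref{sec:whole}.

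\section{Preliminaries}\label{sec:prelim}

It is enough to consider real-valued functions. We regard $\xi$ as $x+iy\in\C^n$, and the horizontal vector $\sum_j(a_jX_j+b_jY_j)$ as $a+ib\in\C^n$. The product $\langle\cdot,\cdot\rangle$ is always the real one of $\C^n\simeq\R^{2n}$. With these conventions,
\begin{equation}\label{eq:grad}
  \nH u=\nabla_\xi u+\frac{i\xi}{2}\,\partial_zu.
\end{equation}

We recall the classical description of $\delta$, see \cite{Gaveau,Monti}. The function $\delta$ is continuous, $1$-homogeneous, even in $z$, and positive outside the origin. On $\Omega=\{\xi\ne0,\ z>0\}$ it is the length of the circular arc that encloses area $z$ with a chord of length $|\xi|$. The radius $R>0$ of this arc and its central angle $\psi\in(0,2\pi)$ are smooth functions on $\Omega$, and
\begin{equation}\label{eq:arc}
  |\xi|=2R\sin\frac\psi2,\qquad z=\frac{R^2}{2}(\psi-\sin\psi),\qquad \delta=R\psi.
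\end{equation}
The first two relations give $|\xi|^2/z=\phi(\psi)$, so this is the function $\psi$ of the introduction. The derivatives of $\delta$ are also well known (cf.\ \cite{Monti,AR}), and are quickly derived.

\begin{lem}\label{lem:delta}
  On $\Omega$ we have $\partial_z\delta=1/R=\psi/\delta$ and $\nH\delta=e^{i\psi/2}\,\xi/|\xi|$.
\end{lem}

\begin{proof}
  Differentiating \eqref{eq:arc},
  \begin{equation*}
    \begin{split}
    \cos\frac\psi2\,d|\xi|+\frac{dz}{R}
    &=\Big(\sin\psi\,dR+R\cos^2\frac\psi2\,d\psi\Big)+\Big((\psi-\sin\psi)\,dR+R\sin^2\frac\psi2\,d\psi\Big)\\
    &=\psi\,dR+R\,d\psi=d\delta.
    \end{split}
  \end{equation*}
  Hence $\partial_z\delta=1/R=2\sin(\psi/2)/|\xi|$ and $\nabla_\xi\delta=\cos(\psi/2)\,\xi/|\xi|$. Now apply \eqref{eq:grad}.
\end{proof}

\subsection{The distance as a coordinate}

By \eqref{eq:arc}, $|\xi|/\delta=\sin(\psi/2)/(\psi/2)$, which decreases strictly from $1$ to $0$ as $\psi$ runs through $(0,2\pi)$. Let $\kappa\in(0,1]$ be its value at $\psi=\rho_\Sigma$, with $\kappa=1$ if $\rho_\Sigma=0$.

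\begin{prop}\label{prop:flat}
  The map $F(\xi,z)=(\xi,\delta(\xi,z))$ is a diffeomorphism from $C_\Sigma\setminus\cZ$ onto $K=\{(\xi,t)\mid0<|\xi|<\kappa t\}$. In the coordinates $(\xi,t)$, the angle $\psi$ depends only on $|\xi|/t$, and $dp=(t/\psi)\,d\xi\,dt$. Moreover, if $u=v\circ F$ is smooth, then
  \begin{equation}\label{eq:perp}
    |\nH^\perp u|\ge\frac{\psi}{2t}\,|\langle V,\nabla_\xi v\rangle|,
    \qquad\text{where}\quad V=\xi-\cot\frac\psi2\;i\xi,
  \end{equation}
  with equality when $v$ depends only on $|\xi|$ and $t$.
\end{prop}

\begin{proof}
  The ratio $|\xi|/t\in(0,\kappa)$ determines $\psi\in(\rho_\Sigma,2\pi)$, hence $R=t/\psi$, hence $z$. So $F$ is a bijection onto $K$, and its Jacobian is $\partial_z\delta=\psi/t>0$.

  By the chain rule, $\nH u=\nabla_\xi v+(\partial_tv)\nH\delta$. Thus $\nH^\perp u$ is the part of $\nabla_\xi v$ orthogonal to $\nH\delta$. By Lemma~\ref{lem:delta} and \eqref{eq:arc},
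  \begin{equation*}
    \Xi:=i\,\nH\delta=-\frac{\sin(\psi/2)}{|\xi|}\,V=-\frac{\psi}{2t}\,V
  \end{equation*}
  is a unit vector orthogonal to $\nH\delta$, and \eqref{eq:perp} follows. If $v$ is radial in $\xi$, then $\nabla_\xi v$ lies in the real plane $\C\xi$, which is spanned by $\nH\delta$ and $\Xi$. This gives equality.
\end{proof}

\subsection{Test functions}

We use the standard minimizing sequence for the one-dimensional Hardy inequality. Fix $0\ne h\in C_c^\infty((-2,-1))$ and, for $k\ge1$, let $g_k(s)=s^{-n}h(k^{-1}\log s)$. Then $g_k\in C_c^\infty((0,e^{-k}))$, and the substitution $s=e^{k\tau}$ gives
\begin{equation}\label{eq:qk}
  q_k:=\frac{\int_0^\infty g_k'(s)^2\,s^{2n+1}\,ds}{\int_0^\infty g_k(s)^2\,s^{2n-1}\,ds}
  =\frac{\int_\R(k^{-1}h'-nh)^2\,d\tau}{\int_\R h^2\,d\tau}\longrightarrow n^2
  \qquad\text{as }k\to\infty.
\end{equation}

\section{Upper bounds on the whole group}\label{sec:whole}

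Theorem~\ref{thm:whole} is the conjunction of the next two propositions. As in \cite{FP}, we test with functions built from $\psi/\delta$ in the first and from $N$ in the second.

\begin{prop}
  We have $c_n^{\mathrm{rad}}=0$.
\end{prop}

\begin{proof}
  Differentiating $|\nH\delta|^2=1$ in $z$ gives $\langle\nH(1/R),\nH\delta\rangle=0$ on $\Omega$. So functions of $R$ have no radial derivative, and it only remains to cut one of them off near $\cZ$. Take $0\ne f\in C_c^\infty((1,2))$ and $\chi\in C^\infty(\R)$ with $\chi=0$ on $(-\infty,1/2]$ and $\chi=1$ on $[1,\infty)$. Let
  \begin{equation*}
    u_k=f(R)\,\chi(|\xi|^{1/k}).
  \end{equation*}
  Where $u_k\neq0$ we have $1<R<2$ and $|\xi|>2^{-k}$, so by \eqref{eq:arc} $\psi$ stays away from $0$ and $2\pi$, and $0<z<4\pi$. In particular $u_k\in C_c^\infty(\Omega)$. The radial derivative of $u_k$ vanishes for $|\xi|\ge1$ and is $O(k^{-1}|\xi|^{1/k-1})$ otherwise. Since $n\ge1$,
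  \begin{equation*}
    \int_{\bH^n}|\langle\nH u_k,\nH\delta\rangle|^2\,dp\le\frac{C}{k^2}\int_0^1s^{2/k+2n-3}\,ds\le\frac{C}{2k}\longrightarrow0.
  \end{equation*}
  On the other hand, $\liminf_k\int u_k^2\delta^{-2}\,dp\ge\int_\Omega f(R)^2\delta^{-2}\,dp>0$ by Fatou's lemma.
\end{proof}

\begin{prop}
  We have $c_n<n^2$.
\end{prop}

\begin{proof}
  By \eqref{eq:grad}, $\nH N=N^{-3}(|\xi|^2+4iz)\xi$, so that $|\nH N|=|\xi|/N$. On $\Omega$, \eqref{eq:arc} and the Cauchy-Schwarz inequality give
  \begin{equation*}
    |\xi|\,\delta=|\xi|^2\cos\frac\psi2+4z\sin\frac\psi2\le N^2.
  \end{equation*}
  (The equality is Euler's identity for $\delta$, cf.\ \cite[Lemma~2.1]{DFFP}.) By symmetry and continuity, $|\nH N|\le N/\delta$ on $\bH^n\setminus\{0\}$. Both sides are continuous and $0$-homogeneous, and the inequality is strict on $\cZ\setminus\{0\}$, where the left side vanishes. Hence
  \begin{equation*}
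    A:=\int_{\{N<1\}}|\nH N|^2\,dp<B:=\int_{\{N<1\}}\frac{N^2}{\delta^2}\,dp<\infty.
  \end{equation*}
  By scaling, $N$ pushes the measures $|\nH N|^2dp$ and $N^2\delta^{-2}dp$ forward to $A\,d(s^{2n+2})$ and $B\,d(s^{2n+2})$. Testing with $u=g_k(N)$ therefore yields $c_n\le q_kA/B$, and \eqref{eq:qk} gives $c_n\le n^2A/B<n^2$.
\end{proof}

\section{The sharp inequality on homogeneous cones}\label{sec:cones}

We need one Euclidean fact. For $b=0$ it is a classical form of Hardy's inequality, and the usual proof does not see the rotation term.

\begin{lem}\label{lem:eucl}
  Let $D=\{\xi\in\C^n\mid0<|\xi|<a\}$ and $V=\xi+b(|\xi|)\,i\xi$, with $b$ smooth and real-valued on $(0,a)$. If $v\in C^\infty(D)$ vanishes near $\{|\xi|=a\}$, then
  \begin{equation*}
    \int_D\langle V,\nabla v\rangle^2\,d\xi\ge n^2\int_Dv^2\,d\xi.
  \end{equation*}
\end{lem}

\begin{proof}
  The field $i\xi$ is divergence-free and tangent to the spheres $\{|\xi|=\mathrm{const}\}$. Hence $\dive V=2n$ and $\langle V,\xi\rangle=|\xi|^2$. The divergence theorem for $v^2V$ on $D_\varepsilon=\{\varepsilon<|\xi|<a\}$ gives
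  \begin{equation*}
    2\int_{D_\varepsilon}\big(nv^2+v\,\langle V,\nabla v\rangle\big)\,d\xi=-\varepsilon\int_{\{|\xi|=\varepsilon\}}v^2\,d\sigma\le0.
  \end{equation*}
  By Cauchy-Schwarz, $n\|v\|_{L^2(D_\varepsilon)}\le\|\langle V,\nabla v\rangle\|_{L^2(D_\varepsilon)}$. Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $u\in C_c^\infty(C_\Sigma)$ and $v=u\circ F^{-1}$. Since $\cZ$ is a null set, Proposition~\ref{prop:flat} gives
  \begin{equation}\label{eq:reduction}
    \int_{C_\Sigma}\frac{|\nH^\perp u|^2}{\psi}\,dp\ge\frac14\int_K\langle V,\nabla_\xi v\rangle^2\,d\xi\,\frac{dt}{t},
    \qquad
    \int_{C_\Sigma}\frac{u^2}{\delta^2}\,\psi\,dp=\int_Kv^2\,d\xi\,\frac{dt}{t}.
  \end{equation}
  As $\min_{\supp u}\psi>\rho_\Sigma$, for each $t$ the function $v(\cdot,t)$ vanishes near $\{|\xi|=\kappa t\}$. Lemma~\ref{lem:eucl}, with $a=\kappa t$ and $b=-\cot(\psi/2)$, now proves \eqref{eq:main}.

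  For the sharpness, take $v=\eta(t)\,g_k(|\xi|)$, with $0\ne\eta\in C_c^\infty((1,2))$ and $e^{-k}<\kappa$. Then $v\in C_c^\infty(K)$, so $u=v\circ F\in C_c^\infty(C_\Sigma)$. As $v$ is radial in $\xi$, equality holds in \eqref{eq:reduction}, and $\langle V,\nabla_\xi v\rangle=\eta(t)\,|\xi|\,g_k'(|\xi|)$. The quotient of the two quantities in \eqref{eq:reduction} is thus exactly $q_k/4$, which tends to $n^2/4$ by \eqref{eq:qk}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
  We argue as in \cite{FP}. Since $\rho_\Sigma<\psi\le2\pi$ on $C_\Sigma$, the quotient defining $c_n^\perp(\Sigma)$ lies between $\rho_\Sigma^2$ and $4\pi^2$ times the quotient of the two integrals in \eqref{eq:main}. The infimum of the latter is $n^2/4$ by Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
  The variable $t$ is only a parameter in the proof of Theorem~\ref{thm:main}. So the theorem remains true, with the same sharp constant, if both integrands are multiplied by any positive continuous function of $\delta$.
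\end{rem}

\end{document}
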